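\documentclass[11pt,letterpaper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\mvr}{\mathfrak{m}_{\mathrm{VR}}}
\newcommand{\p}{\partial}
\newcommand{\hg}{\widehat{g}}
\newcommand{\scal}{\mathrm{scal}}
\newcommand{\ric}{\mathrm{Ric}}
\newcommand{\dv}{\,dV}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Div}{div}

\title[Positivity of the volume-renormalized mass]{A short proof of the positive mass theorem for the volume-renormalized mass}
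\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dahl, Kr\"oncke and McCormick showed that an asymptotically hyperbolic metric on $\R^3$ with scalar curvature at least $-6$ has nonnegative volume-renormalized mass, and that only hyperbolic space has mass zero. We give a short and self-contained proof. It consists in gluing a large part of the manifold into a torus quotient of hyperbolic space and integrating one pointwise inequality for a harmonic function.

The outcome is a lower bound for the mass which needs no sign condition on the scalar curvature. Positivity, rigidity and diffeomorphism invariance all follow from this bound.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The volume-renormalized mass is an invariant of asymptotically hyperbolic manifolds introduced by Dahl, Kr\"oncke and McCormick \cite{DKM}. For a manifold $(M^3,g)$ asymptotic to hyperbolic space $(\Hy^3,\hg)$, it is given by
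\begin{equation}\label{eq:mass}
\mvr(g)=\lim_{R\to\infty}\Big(\int_{\p\widehat B_R}(\Div_{\hg}h-d\tr_{\hg}h)(\nu)\,dA_{\hg}
+4\big(\vol_g(B_R)-\vol_{\hg}(\widehat B_R)\big)\Big).
\end{equation}
Here $h=\varphi_*g-\hg$ for a chart at infinity $\varphi$, and $B_R\subset M$ is the region corresponding to the hyperbolic ball $\widehat B_R$. The two terms need not converge separately. Precise definitions are given in Section~\ref{sec:notation}.

The principal global positivity result of \cite{DKM} is Theorem~D of that paper, the positive mass theorem for metrics on $\R^3$. Our purpose is to give an elementary proof of it. The only property of $\R^3$ that we need is
\begin{itemize}
\item[(T)] $M$ is orientable, and every embedded $2$-sphere in $M$ bounds a compact domain.
\end{itemize}

\begin{introthm}\label{thm:A}
Let $(M^3,g)$ be asymptotic to $\Hy^3$, where $M=\R^3$ or, more generally, $M$ satisfies {\rm(T)}. Suppose that $\scal_g+6$ is nonnegative and integrable. Then $\mvr(g)$ is finite, independent of the chart at infinity, and nonnegative. It is zero if and only if $(M,g)$ is isometric to $\Hy^3$.
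\end{introthm}

Three proofs of positivity are known to us. The one in \cite{DKM} combines the solution of the asymptotically hyperbolic Yamabe problem, a conformal positive mass theorem and a density argument. These reduce the problem to a volume comparison of Brendle and Chodosh \cite{BC}, which in turn rests on the weak inverse mean curvature flow \cite{HI}. Kr\"oncke, Oronzio and Pinoy \cite{KOP} treat orientable manifolds without spherical classes in $H_2(M;\Z)$, and these satisfy (T). They use a monotonicity formula for the Green function, an expansion of this function for polyhomogeneous metrics, and again a density argument. Most recently, McCormick \cite{McC} removed all topological assumptions. He glues $B_R$ into a closed hyperbolic manifold, restores the scalar curvature bound by a conformal change, and applies the volume comparison that follows from Perelman's proof of geometrization. We do not recover this greater topological generality.

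In each of these proofs the condition $\scal\geq-6$ has to be maintained while the metric is simplified near infinity. We avoid this by proving an inequality which holds without the condition. Write $\scal^-=\max\{-\scal,0\}$.

\begin{introthm}\label{thm:B}
Let $(M^3,g)$ be asymptotic to $\Hy^3$, where $M$ satisfies {\rm(T)}, and suppose that $\scal_g+6$ is integrable. Then, in every chart at infinity,
\begin{equation}\label{eq:B}
\mvr(g)\geq 4\int_M\Big(1-\big(\tfrac16\scal_g^-\big)^{3/2}\Big)\dv_g .
\end{equation}
\end{introthm}

The two sides of \eqref{eq:B} change in the same way to first order near infinity. We may therefore simply cut off $h$ and assume that $g$ is exactly hyperbolic outside $B_R$. We then glue $B_R$ into the quotient of the upper half-space by a large lattice of translations, and solve one Dirichlet problem for the Laplacian. The level sets of the solution have no spherical components, so the Gauss--Bonnet term has a sign, and the boundary terms can be computed explicitly. Apart from this we use only textbook material, such as the maximum principle, Schauder estimates and Sard's theorem. No geometric flow, conformal deformation or Fredholm theory is involved. Since \eqref{eq:B} holds for all metrics near a given one, rigidity follows by differentiating it.

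Several of the ingredients have appeared before. Combining the Bochner formula with the Gauss--Bonnet theorem on level sets is the method of Stern \cite{Stern}, developed further in \cite{AMO,BKKS} and, for negative lower bounds on the scalar curvature, by Munteanu and Wang \cite{MW}. The closest earlier work is \cite{KOP}: our Lemma~\ref{lem:integral} is the counterpart for horospheres of the monotonicity formula proved there for spheres. Torus quotients of the upper half-space were used by Andersson, Cai and Galloway \cite{ACG} to prove scalar curvature rigidity. Gluing $B_R$ into a quotient of $\Hy^3$ in order to study $\mvr$ is the strategy of \cite{McC}, where it is adapted from an argument of Reiris. The analogue of \eqref{eq:B} for closed hyperbolic $3$-manifolds is a known consequence of Perelman's work, see \cite{And}. Finally, the expansions in Lemma~\ref{lem:expansion} and Proposition~\ref{prop:chart} are of the kind used in \cite{DKM}, and we include their proofs.

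The paper is organized as follows. Section~\ref{sec:notation} fixes the notation, and in Section~\ref{sec:welldef} we check that the limit \eqref{eq:mass} exists. Section~\ref{sec:volume} contains the main argument, which proves Theorem~\ref{thm:B} for metrics that are hyperbolic near infinity. In Section~\ref{sec:PMT} we deduce Theorems~\ref{thm:B} and~\ref{thm:A}.

\section{Notation and definitions}\label{sec:notation}

The manifold $M$ is connected, three-dimensional and without boundary. Our Laplacian is $\Delta=\tr\nabla^2$, which is opposite in sign to the one in \cite{DKM}. Metrics are locally of class $C^{2,\alpha}$ and diffeomorphisms are locally of class $C^{3,\alpha}$, where $0<\alpha<1$. Harmonic functions are then of class $C^{3,\alpha}$. This suffices for the Bochner formula and, in dimension three, for Sard's theorem.

Let $r$ be the distance from a fixed point of $\Hy^3$ and let $\widehat B_R=\{r\leq R\}$. For a symmetric $2$-tensor $h$ we set
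\[
[h]=|h|+|\nabla h|+|\nabla^2h|,\qquad U(h)=\Div h-d\tr h,
\]
where all operations refer to $\hg$.

\begin{defn}\label{def:chart}
A \emph{chart at infinity} for $(M,g)$ is a diffeomorphism $\varphi:M\setminus K\to\Hy^3\setminus\widehat K$, with $K$ and $\widehat K$ compact, such that
\begin{itemize}
\item[(i)] $r(\varphi(x))\to\infty$ exactly when $x$ leaves every compact subset of $M$,
\item[(ii)] for $h=\varphi_*g-\hg$, the function $[h]$ tends to zero at infinity and is square integrable near infinity.
\end{itemize}
If such a chart exists, we call $(M,g)$ \emph{asymptotic to $\Hy^3$}. In this case $g$ is complete.
\end{defn}

\begin{rem}
In \cite{DKM}, the mass is defined using diffeomorphisms for which $[h]=O(e^{-\delta r})$ with $\delta>1$. Since the area of $\p\widehat B_R$ grows like $e^{2R}$, each of these is a chart at infinity in our sense. Thus Theorem~\ref{thm:A} contains \cite[Theorem~D]{DKM}.
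\end{rem}

We identify the ends of $M$ and $\Hy^3$ by $\varphi$. A sufficiently large compact domain $D\subset M$ with $C^1$ boundary corresponds to the compact domain $\widehat D=\Hy^3\setminus\varphi(M\setminus D)$, and $B_R$ denotes the domain corresponding to $\widehat B_R$. With $\nu$ the outward $\hg$-unit normal, let
\[
\m^\varphi(g,D)=\int_{\p\widehat D}U(h)(\nu)\,dA_{\hg}+4\big(\vol_g(D)-\vol_{\hg}(\widehat D)\big).
\]
Then \eqref{eq:mass} reads $\mvr^\varphi(g)=\lim_{R\to\infty}\m^\varphi(g,B_R)$. We omit $\varphi$ when only one chart is involved.

\section{Well-definedness of the mass}\label{sec:welldef}

\begin{lem}\label{lem:expansion}
There is a universal constant $C$ such that, if $D\subset D'$ and $[h]\leq\frac12$ on $\widehat D'\setminus\widehat D$, then
\begin{equation}\label{eq:expansion}
\Big|\m(g,D')-\m(g,D)-\int_{D'\setminus D}(\scal_g+6)\dv_g\Big|\leq C\int_{\widehat D'\setminus\widehat D}[h]^2\dv_{\hg}.
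\end{equation}
In particular, if $\scal_g+6$ is integrable, then $\m(g,D)$ has a finite limit along every exhaustion of $M$, and this limit does not depend on the exhaustion.
\end{lem}

\begin{proof}
Since $\ric_{\hg}=-2\hg$, Taylor expansion gives
\[
\scal_g+6=\Div U(h)+2\tr h+O([h]^2),\qquad dV_g=\big(1+\tfrac12\tr h+O([h]^2)\big)\dv_{\hg}.
\]
Hence
\[
(\scal_g+6)\dv_g=\Div U(h)\dv_{\hg}+4(dV_g-dV_{\hg})+O([h]^2)\dv_{\hg},
\]
and \eqref{eq:expansion} follows from the divergence theorem. The last assertion follows by comparing two large domains with a third one containing both.
\end{proof}

\section{A volume inequality for metrics hyperbolic near infinity}\label{sec:volume}

The aim of this section is the following special case of Theorem~\ref{thm:B}.

\begin{prop}\label{prop:volume}
Suppose that $M$ satisfies {\rm(T)} and that $h=0$ on $\{r\geq R\}$. Then
\[
\int_{B_R}\big(\tfrac16\scal_g^-\big)^{3/2}\dv_g\geq\vol_{\hg}(\widehat B_R).
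\]
\end{prop}

\subsection{A harmonic function on a torus quotient}

In the upper half-space model, with coordinates $x\in\R^2$ and $z>0$, we have
\begin{equation}\label{eq:model}
\hg=z^{-2}(dz^2+|dx|^2),\qquad \Delta_{\hg}=z^2(\p_z^2+\Delta_x)-z\p_z .
\end{equation}
After a dilation, $\widehat B_R$ lies in a slab $\{a<z<1\}$ with $a>0$. For $L$ large, it then embeds in
\[
\widehat N=T\times(0,1],\qquad T=\R^2/L\Z^2 .
\]
Let $(N,g)$ be obtained from $(\widehat N,\hg)$ by replacing $\widehat B_R$ with $(B_R,g)$. This is an orientable manifold with boundary $\p N=\{z=1\}$ and one end, on which $z\to0$.

\begin{lem}\label{lem:topology}
Every embedded sphere $S$ in the interior of $N$ bounds a compact domain in the interior of $N$.
\end{lem}

\begin{proof}
It suffices to show that $S$ is null-homologous mod $2$. Make $S$ transverse to $\p B_R$ and cut it along innermost discs in $\p B_R$. This replaces $S$ by a homologous union of spheres disjoint from $\p B_R$, so we may assume that $S\cap\p B_R=\emptyset$.

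If $S\subset B_R$, then by (T) it bounds a compact domain in $M$. This domain lies in $B_R$, because $M\setminus B_R$ is connected and unbounded. Otherwise $S$ may be regarded as a sphere in $T\times(0,1)$. Since $\pi_2(T)=0$, it bounds a compact domain there. This domain either contains $\widehat B_R$ or is disjoint from it, so $S$ also bounds in $N$.
\end{proof}

\begin{lem}\label{lem:harmonic}
There is a function $b$ on $N$ with the following properties.
\begin{itemize}
\item[(i)] $e^{-2b}$ is harmonic, or equivalently $\Delta b=2|\nabla b|^2$.
\item[(ii)] $b>0$ in the interior, while $b=0$ and $\nabla b\neq0$ on $\p N$.
\item[(iii)] For $z<a$ we have $b=-\log z+\psi$, where $\psi$ extends to a smooth function on $T\times(-a,a)$ which is even in $z$.
\end{itemize}
\end{lem}

\begin{proof}
For $j>1/a$, let $u_j$ be the harmonic function on $N\setminus\{z<1/j\}$ which equals $1$ on $\p N$ and $0$ on $\{z=1/j\}$. By \eqref{eq:model}, $z^2$ is harmonic on the end. The maximum principle therefore gives $0\leq u_j\leq1$, and $u_j\leq z^2/a^2$ for $z\leq a$. By the Schauder estimates, a subsequence converges to a harmonic function $u$ with the same bounds and with $u=1$ on $\p N$. The strong maximum principle and the Hopf lemma show that $b=-\frac12\log u$ satisfies (i) and (ii).

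For $z<a$, the function $v=u/z^2$ is positive and bounded, and by \eqref{eq:model} it solves
\[
v_{zz}+\frac3zv_z+\Delta_xv=0 .
\]
This says that $V(x,y)=v(x,|y|)$, $y\in\R^4$, is harmonic for the flat metric on $T\times\{0<|y|<a\}$. Let $V_0$ be the harmonic function on $T\times\{|y|\leq a/2\}$ with the same boundary values as $V$. Since $|y|^{-2}$ is harmonic and $V$ is bounded, the maximum principle gives $|V-V_0|\leq\epsilon|y|^{-2}$ for every $\epsilon>0$. Thus $V=V_0$ extends to a smooth positive function across $y=0$. Restricting it to a line through the origin of $\R^4$, we obtain (iii) with $\psi=-\frac12\log v$.
\end{proof}

\subsection{An integral inequality}

We set
\[
w=|\nabla b|,\qquad \Sigma_s=\{b=s\},\qquad\Omega_s=\{b\leq s\}.
\]
The sets $\Omega_s$ are compact by Lemma~\ref{lem:harmonic}(iii). Where $w>0$, we define
\[
\nu=\frac{\nabla b}{w},\qquad X=\nabla w-w\nabla b,
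\]
and we write $A$, $H=\Div\nu$ and $K_\Sigma$ for the second fundamental form, the mean curvature and the Gauss curvature of the level sets. The equation $\Delta b=2w^2$ takes the form
\begin{equation}\label{eq:H}
\p_\nu w=2w^2-wH .
\end{equation}

\begin{lem}\label{lem:integral}
For every regular value $s>0$ of $b$,
\[
\int_{\Omega_s}\big(\tfrac12\scal_g\,w+w^3\big)\dv_g\leq\int_{\Sigma_s}\langle X,\nu\rangle\,dA-\int_{\Sigma_0}\langle X,\nu\rangle\,dA .
\]
\end{lem}

\begin{proof}
The Bochner formula for $b$ reads
\begin{equation}\label{eq:bochner}
\tfrac12\Delta w^2=|\nabla^2b|^2+4\nabla^2b(\nabla b,\nabla b)+\ric(\nabla b,\nabla b).
\end{equation}
Where $w>0$, we have $\nabla^2b(\nu,\cdot)=dw$, and the tangential part of $\nabla^2b$ is $wA$. Hence $|\nabla^2b|^2\geq w^2|A|^2+|\nabla w|^2$. The Gauss equation $2\ric(\nu,\nu)=\scal_g-2K_\Sigma+H^2-|A|^2$ and the inequality $|A|^2\geq\frac12H^2$ now turn \eqref{eq:bochner} into
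\[
\Delta w\geq w\big(\tfrac12\scal_g-K_\Sigma\big)+\tfrac34wH^2+4w\,\p_\nu w .
\]
Subtracting $\Div(w\nabla b)=w\,\p_\nu w+2w^3$ and inserting \eqref{eq:H}, we find
\begin{equation}\label{eq:pointwise}
\Div X\geq w\big(\tfrac12\scal_g-K_\Sigma\big)+w^3+3w\big(\tfrac12H-w\big)^2 .
\end{equation}

Let $t\in(0,s)$ be a regular value. No component of $\Sigma_t$ is a sphere. Otherwise, by Lemma~\ref{lem:topology} and the maximum principle, $e^{-2b}$ would be constant on the domain it bounds, and $t$ would be critical. As $\Sigma_t$ is closed and orientable, the Gauss--Bonnet theorem gives $\int_{\Sigma_t}K_\Sigma\,dA\leq0$. Therefore
\begin{equation}\label{eq:level}
\int_{\Sigma_t}\frac{\Div X}{w}\,dA\geq\int_{\Sigma_t}\big(\tfrac12\scal_g+w^2\big)\,dA .
\end{equation}

It remains to integrate in $t$, taking account of the critical points. For $0<\epsilon\leq1$, let $w_\epsilon=(w^2+\epsilon^2)^{1/2}$ and $X_\epsilon=\nabla w_\epsilon-w_\epsilon\nabla b$. We have $w_\epsilon\Delta w_\epsilon=\frac12\Delta w^2-|\nabla w_\epsilon|^2$ and $|\nabla w_\epsilon|\leq|\nabla^2b|$. So \eqref{eq:bochner} gives $w_\epsilon\Delta w_\epsilon\geq-Cw^2$ on $\Omega_s$, with $C$ independent of $\epsilon$. Also $\Div(w_\epsilon\nabla b)\leq w|\nabla^2b|+2w^2w_\epsilon$. Thus, with a new constant,
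\[
\Div X_\epsilon\geq-Cw\qquad\text{on }\Omega_s .
\]
In particular $\Div X_\epsilon\geq0$ on $\{w=0\}$, while $\Div X_\epsilon\to\Div X$ on $\{w>0\}$. Fatou's lemma and the divergence theorem yield
\[
\int_{\Omega_s\cap\{w>0\}}\Div X\dv_g\leq\liminf_{\epsilon\to0}\int_{\Omega_s}\Div X_\epsilon\dv_g
=\int_{\Sigma_s}\langle X,\nu\rangle\,dA-\int_{\Sigma_0}\langle X,\nu\rangle\,dA .
\]
Since $w^{-1}\Div X\geq-C$, the coarea formula applies to the left-hand side. Almost every $t$ is regular by Sard's theorem, so the lemma follows from \eqref{eq:level}.
\end{proof}

\subsection{The boundary terms}

\begin{proof}[Proof of Proposition~\ref{prop:volume}]
The torus $\Sigma_0=\p N$ has area $L^2$ and mean curvature $H=2$. By \eqref{eq:H}, we have $\langle X,\nu\rangle=\p_\nu w-w^2=w^2-2w\geq-1$ there, so that
\begin{equation}\label{eq:bottom}
-\int_{\Sigma_0}\langle X,\nu\rangle\,dA\leq L^2 .
\end{equation}

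On the end we use $b=-\log z+\psi$, with $\psi$ smooth and even in $z$. From
\[
w^2=(1-z\psi_z)^2+z^2|d_x\psi|^2
\]
we see that $w=1+z^2\omega$, where $\omega$ is smooth up to $z=0$. Consequently
\[
\p_\nu w=\frac{z^2}{w}\big(w_zb_z+\langle d_xw,d_xb\rangle\big)=-2z^2\omega+O(z^3).
\]
By \eqref{eq:model}, the equation $\Delta b=2w^2$ becomes
\[
\psi_{zz}-z^{-1}\psi_z+\Delta_x\psi=4\omega+2z^2\omega^2 .
\]
Letting $z\to0$ gives $4\omega(x,0)=\Delta_x\psi_0(x)$, where $\psi_0=\psi(\cdot,0)$. Hence
\begin{equation}\label{eq:flux}
\langle X,\nu\rangle=\p_\nu w-w^2=-1-z^2\Delta_x\psi_0+O(z^3).
\end{equation}
Since $b_z<0$ for small $z$, every large $s$ is a regular value, and $\Sigma_s$ is a graph $z=f_s(x)$ with $f_s=O(e^{-s})$. On this graph $dA\geq f_s^{-2}dx$, and the right-hand side of \eqref{eq:flux} is negative. As $\int_T\Delta_x\psi_0\,dx=0$, we obtain
\begin{equation}\label{eq:top}
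\int_{\Sigma_s}\langle X,\nu\rangle\,dA\leq-\int_Tf_s^{-2}\,dx+O(e^{-s}).
\end{equation}

Let $\widehat\Omega_s=\{f_s(x)\leq z\leq1\}\subset\widehat N$. Integrating $z^{-3}$ gives $2\vol_{\hg}(\widehat\Omega_s)=\int_Tf_s^{-2}dx-L^2$. Thus Lemma~\ref{lem:integral}, \eqref{eq:bottom} and \eqref{eq:top} combine to
\[
\int_{\Omega_s}\big(\tfrac12\scal_g\,w+w^3\big)\dv_g\leq-2\vol_{\hg}(\widehat\Omega_s)+O(e^{-s}).
\]
With $\kappa=(\frac16\scal_g^-)^{1/2}$, the integrand is at least
\[
w^3-3\kappa^2w=(w-\kappa)^2(w+2\kappa)-2\kappa^3\geq-2\kappa^3 .
\]
Outside $B_R$ we have $g=\hg$ and $\kappa=1$. Therefore
\[
\int_{B_R}\kappa^3\dv_g-\vol_{\hg}(\widehat B_R)=\int_{\Omega_s}\kappa^3\dv_g-\vol_{\hg}(\widehat\Omega_s)\geq-Ce^{-s},
\]
and we let $s\to\infty$.
\end{proof}

\section{The positive mass theorem}\label{sec:PMT}

\subsection{A lower bound for the mass}

Let $F(t)=4-4\big(\frac16\max\{-t,0\}\big)^{3/2}$, so that the right-hand side of \eqref{eq:B} is $\int_MF(\scal_g)\dv_g$. This function is positive for $t>-6$, and
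\begin{equation}\label{eq:F}
F(t)=t+6+O\big((t+6)^2\big)\qquad\text{as }t\to-6 .
\end{equation}
In particular, $F(\scal_g)$ is integrable whenever $\scal_g+6$ is.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Fix a smooth function $\chi:\R\to[0,1]$ with $\chi=1$ on $(-\infty,\frac13]$ and $\chi=0$ on $[\frac23,\infty)$. For large $R$, let $g_R$ be the metric equal to $g$ on $B_R$ and to $\hg+\chi(r-R)h$ outside. On the annulus $A_R=B_{R+1}\setminus B_R$ we have $[g_R-\hg]\leq C[h]$, and hence $|\scal_{g_R}+6|\leq C[h]$, with $C$ independent of $R$.

The surface integral in $\m(g_R,B_{R+1})$ vanishes. So Proposition~\ref{prop:volume}, applied to $g_R$, says that
\[
\m(g_R,B_{R+1})\geq\int_{B_R}F(\scal_g)\dv_g+\int_{A_R}F(\scal_{g_R})\dv_{g_R}.
\]
On the other hand, $\m(g_R,B_R)=\m(g,B_R)$, and Lemma~\ref{lem:expansion} gives
\[
\m(g_R,B_{R+1})\leq\m(g,B_R)+\int_{A_R}(\scal_{g_R}+6)\dv_{g_R}+C\int_{A_R}[h]^2\dv_{\hg}.
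\]
By \eqref{eq:F}, the two curvature integrals over $A_R$ agree up to an error quadratic in $[h]$. Thus
\[
\m(g,B_R)\geq\int_{B_R}F(\scal_g)\dv_g-C\int_{A_R}[h]^2\dv_{\hg}.
\]
The last term tends to zero as $R\to\infty$, because $[h]$ is square integrable.
\end{proof}

\subsection{Diffeomorphism invariance}

\begin{prop}\label{prop:chart}
If $\scal_g+6$ is integrable, then $\mvr^\varphi(g)$ is the same for all charts at infinity $\varphi$.
\end{prop}

\begin{proof}
Given two charts $\varphi_1$ and $\varphi_2$, let $\hg_i=\varphi_i^*\hg$ and $h_i=g-\hg_i$. Near infinity, the pointwise norms $[\,\cdot\,]$ defined by $\hg_1$ and $\hg_2$ are uniformly equivalent, and $\hg_2-\hg_1=h_1-h_2$. Hence $\theta=\varphi_1\circ\varphi_2^{-1}$ is a chart at infinity for $(\Hy^3,\hg)$ itself, and Theorem~\ref{thm:B} gives $\mvr^\theta(\hg)\geq0$.

Let $B_R$ be defined by $\varphi_1$, and let $D_R\subset\Hy^3$ correspond to $B_R$ under $\varphi_2$. Writing a subscript $i$ for quantities defined by $\hg_i$, we have
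\begin{multline*}
\m^{\varphi_1}(g,B_R)-\m^{\varphi_2}(g,B_R)-\m^\theta(\hg,D_R)\\
=\int_{\p B_R}\big(U_1(h_2)(\nu_1)\,dA_1-U_2(h_2)(\nu_2)\,dA_2\big),
\end{multline*}
since the volume terms cancel and $U_1$ is linear. The absolute value of the right-hand side is at most $C\int_{\p B_R}([h_1]^2+[h_2]^2)\,dA_1$. This is an integrable function of $R$, so it tends to zero along some sequence $R\to\infty$. By Lemma~\ref{lem:expansion},
\[
\mvr^{\varphi_1}(g)-\mvr^{\varphi_2}(g)=\mvr^\theta(\hg)\geq0 .
\]
Interchanging the two charts gives the opposite inequality.
\end{proof}

\subsection{Positivity and rigidity}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The mass is finite by Lemma~\ref{lem:expansion} and independent of the chart by Proposition~\ref{prop:chart}. It is nonnegative by Theorem~\ref{thm:B}, because $F\geq0$ on $[-6,\infty)$. If $(M,g)$ is isometric to $\Hy^3$, then the isometry is a chart at infinity with $h=0$, and the mass vanishes. (Isometries of $C^{2,\alpha}$ metrics are of class $C^{3,\alpha}$, see \cite{Tay}.)

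Conversely, suppose that $\mvr(g)=0$. Then Theorem~\ref{thm:B} forces $\scal_g\equiv-6$. Let $k$ be a smooth, compactly supported symmetric $2$-tensor and let $g_t=g+tk$. By Theorem~\ref{thm:B}, the function
\[
\Phi(t)=\mvr(g_t)-\int_MF(\scal_{g_t})\dv_{g_t}
\]
is nonnegative for small $|t|$, and $\Phi(0)=0$. Only the volume term of the mass depends on $t$. Using \eqref{eq:F} and the first variation of the scalar curvature, we get
\begin{align*}
0=\Phi'(0)&=\int_M\Big(2\tr_gk-\Div_g(\Div_gk-d\tr_gk)+\langle\ric_g,k\rangle\Big)\dv_g\\
&=\int_M\langle\ric_g+2g,k\rangle\dv_g .
\end{align*}
Thus $\ric_g=-2g$. So $g$ is smooth in harmonic coordinates \cite{DK} and, the dimension being three, has constant curvature $-1$. As $g$ is complete, its universal cover is $\Hy^3$. This finishes the proof for $M=\R^3$.

In general, the closure of $M\setminus B_R$ is simply connected, so its preimage in $\Hy^3$ consists of one copy for each sheet of the covering. Each copy is closed and unbounded and has compact boundary, so it contains the complement of a ball. There is thus only one sheet, and $(M,g)$ is isometric to $\Hy^3$.
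\end{proof}

\begin{thebibliography}{99}

\bibitem{AMO} V.~Agostiniani, L.~Mazzieri and F.~Oronzio, \emph{A Green's function proof of the positive mass theorem}, Comm. Math. Phys. \textbf{405} (2024), Paper No.~54.

\bibitem{And} M.~T.~Anderson, \emph{Canonical metrics on $3$-manifolds and $4$-manifolds}, Asian J. Math. \textbf{10} (2006), 127--163.

\bibitem{ACG} L.~Andersson, M.~Cai and G.~J.~Galloway, \emph{Rigidity and positivity of mass for asymptotically hyperbolic manifolds}, Ann. Henri Poincar\'e \textbf{9} (2008), 1--33.

\bibitem{BKKS} H.~Bray, D.~Kazaras, M.~Khuri and D.~Stern, \emph{Harmonic functions and the mass of $3$-dimensional asymptotically flat Riemannian manifolds}, J. Geom. Anal. \textbf{32} (2022), Paper No.~184.

\bibitem{BC} S.~Brendle and O.~Chodosh, \emph{A volume comparison theorem for asymptotically hyperbolic manifolds}, Comm. Math. Phys. \textbf{332} (2014), 839--846.

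\bibitem{DKM} M.~Dahl, K.~Kr\"oncke and S.~McCormick, \emph{A volume-renormalized mass for asymptotically hyperbolic manifolds}, arXiv:2307.06196.

\bibitem{DK} D.~DeTurck and J.~Kazdan, \emph{Some regularity theorems in Riemannian geometry}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{14} (1981), 249--260.

\bibitem{HI} G.~Huisken and T.~Ilmanen, \emph{The inverse mean curvature flow and the Riemannian Penrose inequality}, J. Differential Geom. \textbf{59} (2001), 353--437.

\bibitem{KOP} K.~Kr\"oncke, F.~Oronzio and A.~Pinoy, \emph{Green functions and a positive mass theorem for asymptotically hyperbolic $3$-manifolds}, arXiv:2506.07108.

\bibitem{McC} S.~McCormick, \emph{Scalar curvature, volume comparison and renormalised volume}, arXiv:2612.12750.

\bibitem{MW} O.~Munteanu and J.~Wang, \emph{Comparison theorems for three-dimensional manifolds with scalar curvature bound}, arXiv:2105.12103.

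\bibitem{Stern} D.~Stern, \emph{Scalar curvature and harmonic maps to $S^1$}, J. Differential Geom. \textbf{122} (2022), 259--269.

\bibitem{Tay} M.~Taylor, \emph{Existence and regularity of isometries}, Trans. Amer. Math. Soc. \textbf{358} (2006), 2415--2423.

\end{thebibliography}

\end{document}
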